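# Best responses in strongly monotone network games: Non-convergence, an exponential lower bound and convergent rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly monotone game has a unique Nash equilibrium, which gradient play approaches at a rate polynomial in the condition number $\kappa$. We show that best responses can be exponentially weaker. There are smooth strongly monotone games with two agents in which the continuous best response dynamics fail to converge, and these dynamics can reproduce an arbitrary flow. Moreover, every algorithm that observes only best responses, even a centralized and randomized one, needs $\exp(\kappa^{\Omega(1)})$ rounds in the worst case. Conversely, we give a decentralized rule that converges in every strongly monotone game, using $\exp(O(\kappa^2\log 2\kappa))$ best responses per digit of accuracy. For smooth unconstrained games with strategies of fixed dimension, polynomially many suffice.

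## 1 Introduction

A unique equilibrium is a convincing prediction only if agents can reach it. The standard model of adjustment in network games is that agents best respond to their neighbors, possibly with inertia or after averaging past play. The standard condition for uniqueness is monotonicity of the game Jacobian (Rosen, 1965). A basic question is whether this condition also lets best responding agents find the equilibrium.

Parise and Ozdaglar (2019) identify network properties that imply strong monotonicity, and ask whether the convergence results for potential games extend to strongly monotone games. They show that the undamped discrete best response (BR) dynamics may oscillate. They also prove that the continuous BR dynamics converge when each cost is quadratic, with a constant Hessian, in the agent's own strategy. This leaves general costs open. It also leaves open whether some better use of best responses, such as damping, filtering or extrapolation, works efficiently in all strongly monotone games.

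In this paper we answer both questions negatively. The analysis has two steps. First, we prove a realization theorem. Best responses in a strongly monotone game point in directions that make an acute angle with minus the game Jacobian. We show that this is essentially the only restriction: a small multiple of any vector field with such an angle property is the best response displacement of a strongly monotone game with two agents.

Second, we use this freedom to construct games. One choice of field gives cycles, and in fact arbitrary flows. Another gives our main result: games of polynomial dimension and condition number in which best responses conceal the equilibrium for exponentially many rounds. Two algorithms complement the lower bound. Together the results show that the number of best responses needed to halve the initial error bound is $\exp(\kappa^{\Theta(1)})$ in the worst case. We do not determine the exact power of $\kappa$. Table 1 gives a summary.

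| Procedure | Games | Result |
|---|---|---|
| Gradient play | all | $O(\kappa^2)$ steps per digit (classical) |
| Continuous BR dynamics | quadratic in own strategy | converge (Parise and Ozdaglar, 2019) |
| Continuous BR dynamics | smooth, two agents | may not converge (Theorem 2) |
| Any BR algorithm | smooth, two agents | needs $\exp(\kappa^{\Omega(1)})$ rounds (Theorem 3) |
| Nested averaging of BRs | all | $\exp(O(\kappa^2\log 2\kappa))$ queries per digit (Theorem 4) |
| Centralized BR algorithm | smooth, unconstrained, fixed strategy dimension | polynomially many queries (Theorem 5) |

*Table 1: Reaching the equilibrium of a strongly monotone game.*

Our work is related to the literature on convergence of BR dynamics. Positive results are known for concave-convex zero-sum games (Hofbauer and Sorin, 2006), for monotone population games (Hofbauer and Sandholm, 2009; Hadikhanloo et al., 2021), and under conditions that make the best response map a contraction (Scutari et al., 2014; Wang et al., 2023). For general monotone games, Scutari et al. (2014) add a proximal term to the costs. Theorem 3 shows that some such extra information about costs is necessary for efficiency. Non-convergence in general games goes back to Shapley (1964), and Theorem 2 is in the spirit of the embedding of arbitrary flows in competitive systems by Smale (1976).

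Exponential query lower bounds are known for Brouwer fixed points (Hirsch et al., 1989), where no monotonicity is available. Hazan and Koren (2016) prove best response lower bounds for zero-sum matrix games, which are polynomial in the number of actions. Our games are easy for gradient play, yet the bound is exponential in a power of their dimension.

The proof of the lower bound borrows three tools. The first is the encoding of $2^d$ thresholds by a binary tree of depth $d$; this exponential relation also appears in online learning with weak oracles (Assos et al., 2023; Kozachinskiy and Steifer, 2023). The second is the use of random, nearly orthogonal directions to hide information (Nemirovski, 1994; Carmon et al., 2020). The third is the extension of monotone maps through Kirszbraun's theorem, as in Minty (1962).

Section 2 introduces the model and Section 3 states the realization theorem. Sections 4, 5 and 6 treat BR dynamics, the lower bound and the algorithms. Section 7 concludes. All proofs are in the appendices.

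**Notation.** $\|\cdot\|$ is the Euclidean norm, or the norm it induces on linear and multilinear maps. Smooth means $C^\infty$. All implicit constants are universal. A map $H$ is $\alpha$-strongly monotone if $(H(x)-H(y))^\top(x-y)\ge\alpha\|x-y\|^2$ for all $x,y$.

## 2 Network games and best response algorithms

There are $N$ agents, connected by a non-negative matrix $G$ with zero diagonal. Agent $i$ chooses $x^i\in\mathcal X^i\subseteq\mathbb R^n$ to minimize $J^i(x^i,z^i(x))$, where $z^i(x)=\sum_jG_{ij}x^j$. We write $\mathcal X=\prod_i\mathcal X^i$. The game Jacobian is
$$F(x)=[\nabla_{x^i}J^i(x^i,z^i(x))]_{i=1}^N .$$

**Assumption 1 (Strongly monotone game).** Each $\mathcal X^i$ is nonempty, closed and convex, and each cost is continuously differentiable in the agent's own strategy. On $\mathcal X$, the map $F$ is $\alpha$-strongly monotone and $L$-Lipschitz, with $0<\alpha\le L$. We set $\kappa=L/\alpha$.

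Under Assumption 1 each agent has a unique best response $B^i(x)$, and we write $B(x)=[B^i(x)]_{i=1}^N$. There is a unique Nash equilibrium $x^\star$, characterized by
$$F(x^\star)^\top(x-x^\star)\ge0\quad\text{for all }x\in\mathcal X \tag{1}$$
(Facchinei and Pang, 2003, Proposition 1.4.2 and Theorem 2.3.3). Projected gradient play with step $\alpha/L^2$ contracts the distance to $x^\star$ by the factor $\sqrt{1-\kappa^{-2}}$.

Some of our results concern a more regular class.

**Assumption 2 (Smooth unconstrained game).** $\mathcal X^i=\mathbb R^n$ for all $i$, $\|x^\star\|\le1$, and $B$ has a $\beta$-Lipschitz derivative, with $\beta\ge1$.

**Definition 1 (Best response algorithm).** A BR algorithm knows the network, the strategy sets and the parameters in the assumptions. In each round it names one or more profiles $x\in\mathcal X$, called queries, and observes $B(x)$ exactly. It may use arbitrary memory, computation and randomization. It finally outputs a profile.

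**Example 1.** The damped dynamics
$$x_{k+1}=x_k+s_k\,(B(x_k)-x_k),\qquad s_k\in[0,1], \tag{2}$$
are a BR algorithm. The choice $s_k=1/(k+1)$ gives best responses to the time average of play. Sequential updates, responses to a filtered aggregate, momentum and Anderson acceleration are also covered. Proximal responses and best responses to mixed strategies are not, since they use the numerical values of the costs.

Part a) of the next lemma appears in Parise and Ozdaglar (2019). Part b) is an error bound of a standard type.

**Lemma 1.** Under Assumption 1, let $x\in\mathcal X$ and $D=B(x)-x$. Then

a) $-F(x)^\top D\ge\alpha\|D\|^2$;

b) $\|B(x)-x^\star\|\le2\kappa\|D\|$ and $F(x^\star)^\top(B(x)-x^\star)\le\alpha\kappa^2\|D\|^2$. In particular, $\|x-x^\star\|\le3\kappa\|D\|$.

## 3 Best response maps of strongly monotone games

Our negative results use only two agents joined by a link. The *symmetric game with cost $J$* has strategy sets $\mathbb R^n$ and costs $J(x^1,x^2)$ and $J(x^2,x^1)$. We write $b(y)=\arg\min_xJ(x,y)$, so that $B(x)=(b(x^2),b(x^1))$. The following is a converse to Lemma 1a).

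**Theorem 1 (Realization).** For every $\Lambda\ge3$ there are numbers $\alpha,L,\beta,\theta$, depending only on $\Lambda$, with
$$L/\alpha,\ \beta,\ 1/\theta\le\Lambda^{O(1)},\qquad 0<\theta\le\Lambda^{-3},$$
such that the following holds in every dimension $n$. Let $H,v:\mathbb R^n\to\mathbb R^n$ be smooth, with $H$ being $\Lambda^{-1}$-strongly monotone. Suppose that $H(0)$, $v(0)$, and the first and second derivatives of $H$ and $v$ at every point have norm at most $\Lambda$. Then there is a symmetric game with a smooth cost such that:

a) Assumption 1 holds with constants $\alpha,L$, and $B$ has a $\beta$-Lipschitz derivative;

b) $b(y)=y-\theta v(y)$ whenever $\|y\|\le\Lambda$ and $H(y)^\top v(y)\ge\Lambda^{-1}$;

c) the equilibrium is $(y^\star,y^\star)$, where $H(y^\star)+\Lambda^{-3}v(y^\star)=0$;

d) for every $y$, the value $b(y)$ depends on $H$ and $v$ only through $H(y)$ and $v(y)$.

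The field $v$ need not be monotone. The equilibrium is located essentially by $H$, while the best responses in b) reveal only $v$.

### 3.1 Some intuition

Up to smoothing, a cutoff and terms that do not involve $x$, the cost is
$$\frac{1}{2\varepsilon}\|x-y+\theta v(y)\|^2+2\max\{0,\,H(y)^\top(x-y)\}.$$
The first term asks the agent to imitate the neighbor, with a small offset. The second is a one-sided penalty. The angle condition makes it inactive at $x=y-\theta v(y)$, so it leaves no trace in the best response.

When the two strategies are close, however, one of the two agents is on the penalized side. If they move together, they therefore feel the monotone field $H$. If they move apart, the stiff imitation term dominates. These two effects make the game strongly monotone.

## 4 Best response dynamics

Consider the continuous BR dynamics
$$\dot x=B(x)-x. \tag{3}$$

**Theorem 2 (Non-convergence).** Let $V$ be a smooth, compactly supported vector field on $\mathbb R^m$, with $m\ge0$. There are $\theta>0$ and a symmetric game with a smooth cost and $n=m+2$, satisfying Assumption 1, such that:

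a) from a nonempty open set of initial profiles, (3) stays bounded away from the equilibrium;

b) for every solution of $\dot p=V(p)$ in the support of $V$, there is a solution of (3) in which the first $m$ coordinates of both agents equal $p(\theta t)$;

c) from some initial profile, (2) stays bounded away from the equilibrium for every choice of step sizes.

The case $m=0$ shows that the restriction on costs in Theorem 1 of Parise and Ozdaglar (2019) cannot be dropped, even with two agents and two activities. Part b) shows that strong monotonicity is also compatible with chaotic adjustment.

## 5 A lower bound for all best response algorithms

Theorem 2 concerns particular dynamics. Our main result shows that the difficulty lies in the information that best responses carry.

**Theorem 3 (Exponential lower bound).** For every integer $d\ge2$ there is a distribution over symmetric games with smooth costs that has the following properties.

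a) All the games satisfy Assumptions 1 and 2 with the same parameters, and $n,\kappa,\beta\le d^{O(1)}$.

b) Consider any BR algorithm that uses at most $2^{d-1}$ rounds, with at most $2^d$ queries per round. Its output $\hat x$ satisfies $\|\hat x-x^\star\|\le1/2$ with probability at most $2^{-d}$.

The profile $0$ is within distance $1$ of the equilibrium. Merely halving this bound therefore takes $\exp(\kappa^{\Omega(1)})$ rounds of best responses. On the same games, gradient play reaches accuracy $\epsilon$ in $d^{O(1)}\log(1/\epsilon)$ steps. By Lemma 1b), the lower bound also applies to finding a profile with $\|B(x)-x\|\le1/(6\kappa)$.

### 5.1 Some intuition

Let $T=2^d$. From random directions attached to a binary tree we build points $a_1,\dots,a_T$ and vectors $c_1,\dots,c_{T-1}$, all of norm $d^{O(1)}$, such that
$$c_s^\top a_t\approx\begin{cases}0,&t<s,\\ 1/4,&t=s,\\ 1,&t>s.\end{cases} \tag{4}$$
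This pattern allows a strongly monotone field with $H(a_s)\approx-c_s$ and $H(a_T)\approx0$.

The vector $c_t$ is independent of $a_1,\dots,a_{t-1}$. An algorithm that knows only those points will therefore query a strategy $y$ with $c_t^\top y\approx0$. Monotonicity then gives $H(y)^\top(y-a_t)\gtrsim1/4$. By Theorem 1, the best response to $y$ may simply point toward $a_t$. Each round thus reveals at most one more point, while the equilibrium lies near the last one.

## 6 Convergent best response algorithms

### 6.1 A decentralized rule for all strongly monotone games

Although no choice of step sizes repairs (2), averaging on many time scales does.

**Algorithm 1 (Nested averaging).** Set $\lambda=1/(5\kappa^2)$. Define maps $M_k,A_k:\mathcal X\to\mathcal X$ by $M_0=A_0=B$ and, with $x'=(1-\lambda)x+\lambda M_k(x)$,
$$M_{k+1}(x)=\frac{M_k(x)+M_k(x')}{2},\qquad A_{k+1}(x)=\frac{(1+\lambda)A_k(x)+A_k(x')}{2+\lambda}.$$
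Take $\bar k=\lceil11\kappa^2\ln(24\kappa^4)\rceil$ and any $\bar x\in\mathcal X$. Set $x_0=B(\bar x)$ and iterate $x_{j+1}=A_{\bar k}(x_j)$.

The pair $(M_k(x),A_k(x))$ is computed with $2^k$ queries. Each agent always plays a prescribed convex combination of its own initial strategy and past best responses. It needs to observe only its neighbor aggregate.

**Theorem 4.** Under Assumption 1, Algorithm 1 satisfies
$$\|x_j-x^\star\|\le3\kappa\,2^{-j}\,\|B(\bar x)-\bar x\|.$$
Each iteration uses $\exp(O(\kappa^2\log2\kappa))$ queries, whatever the network, the number of agents and the dimension.

### 6.2 Strategies of low dimension

The lower bound also needs the dimension of each agent's strategy to grow. A large number of agents does not have the same effect.

**Theorem 5.** Under Assumptions 1 and 2, for every $\epsilon\in(0,1)$, a deterministic BR algorithm finds a profile within distance $\epsilon$ of $x^\star$ using
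$$(2Nn\kappa\beta)^{O(n)}+O(Nn\log(1/\epsilon))$$
queries. In particular, polynomially many queries suffice for scalar strategies.

## 7 Conclusions

Strong monotonicity guarantees that the equilibrium can be learned from best responses. It does not guarantee that the usual dynamics find it, or that any rule finds it quickly. The obstruction appears already with two agents and smooth costs.

Two questions remain open here. One is the exact power of $\kappa$ in the exponent. The other is whether polynomially many queries suffice for scalar strategies without the smoothness in Assumption 2.

## Appendix A. Best response maps: Proofs

### Proof of Lemma 1

Write $B=B(x)$ and let $\tilde F$ have blocks $F^i(B^i,x^{-i})$. Optimality of the best responses gives
$$\tilde F^\top(y-B)\ge0\quad\text{for all }y\in\mathcal X. \tag{5}$$
Applying Assumption 1 to each unilateral deviation and summing gives
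$$(\tilde F-F(x))^\top D\ge\alpha\|D\|^2,\qquad\|\tilde F-F(x)\|\le L\|D\|.$$
The first inequality and (5) with $y=x$ prove a). The second gives $\|F(B)-\tilde F\|\le2L\|D\|$.

Let $s=\|B-x^\star\|$. By strong monotonicity and (5) with $y=x^\star$,
$$\alpha s^2+F(x^\star)^\top(B-x^\star)\le F(B)^\top(B-x^\star)\le2L\|D\|s.$$
By (1), $s\le2\kappa\|D\|$. Finally, $2L\|D\|s-\alpha s^2\le\alpha\kappa^2\|D\|^2$. ∎

### Proof of Theorem 1: Realization

*Construction.* Fix a smooth, even, convex function $\varphi$ with $\varphi(s)=|s|$ for $|s|\ge1$. Then $|\varphi'|\le1$ and $0\le\varphi(s)\le1+|s|$. Fix a smooth cutoff $\chi(w)=\chi_0(\|w\|^2)\in[0,1]$, equal to $1$ for $\|w\|\le1$ and to $0$ for $\|w\|\ge2$. Its first three derivatives are bounded by a constant $c\ge1$ that does not depend on $n$.

Put $K=H+\Lambda^{-3}v$, which is $(2\Lambda)^{-1}$-strongly monotone. With $\tau=\Lambda^{-4}$ and $R=10c\Lambda^3$, define
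$$h(w,y)=\chi(y/\Lambda)\,\chi(w/R)\,\tau\,\varphi\big(H(y)^\top w/\tau\big),$$
$$J(x,y)=\frac{\|x-y\|^2}{2\varepsilon}+K(y)^\top x+\varepsilon\,h\Big(\frac{x-y}{\varepsilon},y\Big).$$
The number $\varepsilon>0$ is chosen below and depends only on $\Lambda$. Part d) is then immediate.

Let $g=\nabla_wh$, $P=I+\nabla_wg$ and $Q=\nabla_yg$. The function $g$ is odd in $w$. For $\|y\|\le2\Lambda$, both $\|H(y)\|$ and $\|v(y)\|$ are at most $\Lambda+2\Lambda^2\le\Lambda^3$. The term of $\nabla^2_{ww}h$ that contains $\varphi''$ is positive semidefinite. The remaining terms have total norm at most
$$\frac{2c\Lambda^3}{R}+\frac{c(\tau+2R\Lambda^3)}{R^2}\le\frac12 .$$
Hence $P\succeq I/2$ everywhere.

By the chain rule, the first and second derivatives of $g$ are bounded by $\Lambda^{O(1)}$. We can therefore choose $1\le\Gamma\le\Lambda^{O(1)}$, depending only on $\Lambda$, such that $\|P\|,\|Q\|,\|\nabla K\|\le\Gamma$ and such that $P$ and $Q$ are $\Gamma/(2R)$-Lipschitz in $y$. Set
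$$\varepsilon=\frac1{52\,\Gamma^2\Lambda},\qquad\theta=\varepsilon\Lambda^{-3}.$$

*Part a).* At the profile $(x,y)$, put $w=(x-y)/\varepsilon$. Since $g$ is odd in $w$, the game Jacobian has blocks
$$F^1=w+g(w,y)+K(y),\qquad F^2=-w-g(w,x)+K(x). \tag{6}$$
Write $P_x=P(w,x)$, $Q_x=Q(w,x)$ and $K_x=\nabla K(x)$, and similarly for $y$. We have
$$\|P_x-P_y\|\le\Gamma\varepsilon,\qquad\|Q_x-Q_y\|\le\Gamma\varepsilon. \tag{7}$$
Indeed, both differences vanish if $\|w\|\ge2R$, and otherwise $\|x-y\|\le2R\varepsilon$.

For a direction $(\xi,\zeta)$, let $\Delta=\xi-\zeta$. Differentiating (6), the quadratic form of $\nabla F$ in this direction equals
$$\frac{\Delta^\top P_y\Delta}{\varepsilon}+\zeta^\top(K_x+K_y+Q_y-Q_x)\zeta+\frac{\zeta^\top(P_y-P_x)\Delta}{\varepsilon}+\Delta^\top(K_y+Q_y)\zeta+\zeta^\top(K_x-Q_x)\Delta .$$
By (7), this is at least
$$\frac{\|\Delta\|^2}{2\varepsilon}+\Big(\frac1\Lambda-\Gamma\varepsilon\Big)\|\zeta\|^2-5\Gamma\|\zeta\|\|\Delta\|.$$
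Since $5\Gamma\|\zeta\|\|\Delta\|\le\|\Delta\|^2/(4\varepsilon)+25\Gamma^2\varepsilon\|\zeta\|^2$, the form is at least
$$\frac{\|\Delta\|^2}{4\varepsilon}+\frac{\|\zeta\|^2}{2\Lambda}\ \ge\ \frac{\|\xi\|^2+\|\zeta\|^2}{6\Lambda}.$$
Thus $\alpha=1/(6\Lambda)$ is valid. From (6), $L=6\Gamma/\varepsilon$ is valid.

The best response is $b(y)=y+\varepsilon w(y)$, where $w(y)$ solves $w+g(w,y)+K(y)=0$. Differentiating this equation twice and using $\|P^{-1}\|\le2$ gives $\|\nabla^2b\|\le\Lambda^{O(1)}$.

*Part b).* At $x=y-\theta v(y)$ we have $w=-\Lambda^{-3}v(y)$, so $\|w\|\le1$ and $H(y)^\top w\le-\tau$. Both cutoffs equal $1$ near this $w$, and $\varphi'=-1$. Hence $g(w,y)=-H(y)$, and $F^1=0$ by (6).

*Part c).* On the diagonal, $g(0,y)=0$ and so $F^1=F^2=K(y)$. The strongly monotone map $K$ has a unique zero, which therefore gives the equilibrium. ∎

## Appendix B. Best response dynamics: Proofs

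### Proof of Theorem 2: Non-convergence

Write $y=(p,q)\in\mathbb R^m\times\mathbb R^2$, and let $S$ be the rotation of the plane by a right angle. Define
$$W(y)=\big(V(p),\ \chi(q/2)\,[(1-\|q\|^2)q+Sq]\big),\qquad v=-W,\qquad H(y)=(p,\ q-\nu Sq).$$
The map $H$ is $1$-strongly monotone. For $1/2\le\|q\|\le2$,
$$H(y)^\top v(y)=\nu\|q\|^2-(1-\|q\|^2)\|q\|^2-p^\top V(p),$$
which is at least $1$ if $\nu$ is large.

Choose $R_0>1$ such that $V(p)=0$ for $\|p\|\ge R_0-1$. Theorem 1, with $\Lambda$ large, gives a game in which $b(y)=y+\theta W(y)$ on
$$Y=\{\|p\|\le R_0+1,\ 1/2\le\|q\|\le2\}.$$
Here $\theta\le1/27$ and $\theta W$ is $1$-Lipschitz. The equilibrium is symmetric and $W$ has no zero in $Y$. Hence the compact set $Y\times Y$ does not contain the equilibrium.

*Part a).* Let $e=x^1-x^2$ and $\bar y=(\bar p,\bar q)=(x^1+x^2)/2$. For $0<\eta\le1/4$, consider the open set
$$U=\{\|e\|<\eta,\ \|\bar p\|<R_0,\ 3/4<\|\bar q\|<3/2\}.$$
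Its closure lies in $Y\times Y$, where (3) reads
$$\dot e=-2e+\theta(W(x^2)-W(x^1)),\qquad\dot{\bar y}=\tfrac\theta2(W(x^1)+W(x^2)).$$
Thus $\|e\|$ is non-increasing, and $\bar p$ does not move when $\|\bar p\|\ge R_0-1/2$. Also,
$$\tfrac{d}{dt}\|\bar q\|^2=2\theta(1-\|\bar q\|^2)\|\bar q\|^2$$
up to an error that tends to zero uniformly with $\eta$. For small $\eta$, this derivative is positive at $\|\bar q\|=3/4$ and negative at $\|\bar q\|=3/2$. So $U$ is forward invariant.

*Part b).* If $x^1=x^2=y\in Y$ and $\|q\|=1$, then (3) preserves these equalities and reduces to $\dot p=\theta V(p)$, $\dot q=\theta Sq$.

*Part c).* Start both agents at the same point of $Y$, with $V(p)=0$ and $\|q\|=1$. The iterates stay symmetric and $p$ stays fixed. Suppose $\varrho=\|q\|\in[1,3/2]$ and put $\gamma=s_k\theta$. The next value of $\|q\|$ lies between $\varrho+\gamma\varrho(1-\varrho^2)$ and $\varrho+\gamma\varrho(2-\varrho^2)$. Both expressions increase with $\varrho$ on $[1,3/2]$. The first equals $1$ at $\varrho=1$, and the second is at most $3/2$ at $\varrho=3/2$. Hence the iterates remain in $Y\times Y$. ∎

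## Appendix C. The lower bound: Additional statements and proofs

### C.1 Random vectors on a tree

Set
$$T=2^d,\quad\rho=9d^{3/2},\quad\delta=\frac1{4\rho},\quad\sigma=\frac1{16\rho^2},\quad r=\frac1{1000\rho^3},\quad n=\lceil12d/\sigma^2\rceil .$$
To each nonempty binary string $\omega$ of length at most $d$, attach an independent vector $u_\omega$, uniform on $\{\pm n^{-1/2}\}^n$. There are fewer than $2T$ strings. By Hoeffding's inequality, for every $y$ independent of $u_\omega$,
$$\Pr\big[|u_\omega^\top y|>\sigma\|y\|\big]\le2e^{-n\sigma^2/2}\le T^{-5}. \tag{8}$$

Number the strings of length $d$, called leaves, from $1$ to $T$ in lexicographic order. Let $\iota(\omega)$ be the first leaf that has $\omega$ as a prefix. For a leaf $s$, let $\mathcal R(s)$ consist of the strings obtained by taking a prefix of $s$ that ends in $0$ and changing its last bit to $1$. Define
$$a_t=\frac1{2\sqrt d}\sum_{\omega\text{ prefix of }t}u_\omega,\qquad c_s=2\sqrt d\Big(\frac14u_s+\sum_{\omega\in\mathcal R(s)}u_\omega\Big)\quad(s<T),\qquad c_T=0.$$
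We use three properties.

- The vector $a_t$ involves only strings with $\iota(\omega)\le t$.
- The vector $c_s$ involves only strings with $\iota(\omega)\ge s$, and its coefficients sum to at most $\rho/3$.
- A leaf $t$ has exactly one prefix in $\mathcal R(s)$ if $t>s$, and none otherwise.

Let $\mathcal E$ be the event that $|u_\omega^\top u_{\omega'}|\le\sigma$ for all $\omega\ne\omega'$. On $\mathcal E$, expanding the inner products gives $\|a_t\|^2\in[0.249,0.251]$. It also gives (4), with error at most $0.01$, for all $s<T$ and $t\le T$. Sections C.2 and C.3 assume that $\mathcal E$ holds.

### C.2 The monotone field

**Lemma C.1.** There is a $\frac14$-strongly monotone, $4\rho^2$-Lipschitz map $H_0:\mathbb R^n\to\mathbb R^n$ such that $H_0(a_t)=-c_t$ for all $t$, and $H_0(y)=y$ for $\|y\|\ge\rho$.

*Proof.* Let $\gamma=1/(2\rho^2)$. We first show that the differences $\Delta y$ and $\Delta H$ between any two prescribed points and their prescribed values satisfy
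$$\Delta H^\top\Delta y\ge\tfrac14\|\Delta y\|^2+\tfrac\gamma2\|\Delta H\|^2. \tag{9}$$

Consider $a_s$ and $a_t$ with $s<t$. By (4), the left side is at least $1-\frac14-\frac14-0.04$ if $t<T$, and at least $1-\frac14-0.02$ if $t=T$. In both cases it is at least $0.46$. The right side is at most $0.26+1/9$, because $\|\Delta H\|\le2\rho/3$.

Now suppose one of the two points has norm at least $\rho$. Then $\|\Delta H-\Delta y\|\le\|\Delta y\|/2$, since $\|a_t+c_t\|\le1+\rho/3\le(\rho-1)/2$. The left side of (9) is then at least $\frac12\|\Delta y\|^2$, and the right side is at most $(\frac14+\frac98\gamma)\|\Delta y\|^2$.

By (9), $\|\Delta y-\gamma\Delta H\|^2\le(1-\gamma/2)\|\Delta y\|^2$. So $\Phi(y)=y-\gamma H_0(y)$ is $(1-\gamma/4)$-Lipschitz on the prescribed set. By the theorem of Kirszbraun (1934), a Lipschitz map from a subset of $\mathbb R^n$ to $\mathbb R^n$ extends to all of $\mathbb R^n$ with the same constant. Extend $\Phi$ and put $H_0(y)=(y-\Phi(y))/\gamma$. ∎

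### C.3 The game

Let $\ell(y)$ be the least $s\in\{1,\dots,T\}$ such that $|u_\omega^\top y|\le\delta$ for all $\omega$ with $\iota(\omega)\ge s$. Put $\ell(y)=T$ if there is none. Define
$$v_0(y)=\begin{cases}y-a_{\ell(y)},&\|y\|<\rho,\\ y,&\|y\|\ge\rho.\end{cases}$$
If $\|y\|<\rho$ and $s=\ell(y)<T$, monotonicity gives
$$H_0(y)^\top v_0(y)\ge H_0(a_s)^\top(y-a_s)=c_s^\top a_s-c_s^\top y\ge0.24-\tfrac\rho3\delta\ge0.15. \tag{10}$$
The same lower bound is immediate when $\|y\|\ge\rho$.

We now smooth both fields. Let $\zeta$ have independent coordinates, each with a fixed smooth even density rescaled to $[-r/\sqrt n,r/\sqrt n]$. Then $\|\zeta\|\le r$. Put
$$H(y)=\mathbb E_\zeta H_0(y+\zeta),\qquad v(y)=\mathbb E_\zeta v_0(y+\zeta).$$
These maps are smooth, and $H$ is $\frac14$-strongly monotone and $4\rho^2$-Lipschitz. Both equal the identity for $\|y\|\ge\rho+1$.

Differentiating the density shows that the smoothing of a bounded measurable function $f$ has first and second derivatives bounded by $(n/r)^{O(1)}\sup\|f\|$. Apply this to $v_0(y)-y$, and to $\nabla H_0$, which exists almost everywhere. The hypotheses of Theorem 1 then hold for a non-random $\Lambda=d^{O(1)}$, which we take larger than $\rho+1\ge10$.

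Our game is the one that Theorem 1 gives for $(H,v)$. If $\mathcal E$ fails, we use instead the game given for $H(y)=v(y)=y$ and the same $\Lambda$. Its equilibrium is $0$, and we denote its best response by $b_\circ$.

On $\mathcal E$, the map $H+\Lambda^{-3}v$ is $\frac15$-strongly monotone. Its norm at $a_T$ is at most $4\rho^2r+2\Lambda^{-3}\le0.003$. By Theorem 1c),
$$\|y^\star-a_T\|\le0.015. \tag{11}$$
In particular, $\|x^\star\|\le1$.

Call $y$ *$t$-blind* if $|u_\omega^\top y|\le\sigma\|y\|$ for all $\omega$ with $\iota(\omega)\ge t$.

**Lemma C.2.** For each $t<T$ there is a map $b_t$, determined by $\{u_\omega:\iota(\omega)\le t\}$, such that on $\mathcal E$ we have $b(y)=b_t(y)$ for every $t$-blind $y$.

*Proof.* Define $\ell_t$ as $\ell$, but test only the strings with $\iota(\omega)<t$. Then $\ell_t\le t$. Define $v_t$ as $v$, with $\ell_t$ in place of $\ell$. Put $b_t(y)=y-\theta v_t(y)$ for $\|y\|<\rho+1$, and $b_t(y)=b_\circ(y)$ otherwise. This map is defined whether or not $\mathcal E$ holds, and it depends only on the stated vectors.

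If $\|y\|\ge\rho+1$, the claim follows from Theorem 1d). Otherwise let $y$ be $t$-blind and put $y'=y+\zeta$. For $\iota(\omega)\ge t$,
$$|u_\omega^\top y'|\le2\rho\sigma+r\le\delta.$$
Hence $\ell(y')=\ell_t(y')<T$, and so $v(y)=v_t(y)$.

Moreover, $\|H(y)-H_0(y')\|\le8\rho^2r$ and $\|v_0(y')\|\le2\rho$. Averaging (10) over $y'$ gives
$$H(y)^\top v(y)\ge0.15-16\rho^3r\ge0.1\ge\Lambda^{-1}.$$
Theorem 1b) now gives $b(y)=y-\theta v(y)=b_t(y)$. ∎

### Proof of Theorem 3: Exponential lower bound

Part a) was shown in Section C.3.

For part b), condition on the algorithm's random choices. Consider an *ideal run*, in which each query $(x^1,x^2)$ of round $t\le T/2$ is answered by $(b_t(x^2),b_t(x^1))$. If the algorithm is undefined on some sequence of answers, extend it arbitrarily within its budget.

In the ideal run, the queries of round $t$ depend only on the $u_\omega$ with $\iota(\omega)<t$. The output depends only on those with $\iota(\omega)\le T/2$. The run involves at most $T^2+2$ strategies. By (8) and a union bound, with probability at least
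$$1-\big(2T^2+2T(T^2+2)\big)T^{-5}\ge1-1/T,$$
the following all hold:

- the event $\mathcal E$ occurs;
- every strategy queried in round $t$ is $t$-blind;
- both output strategies are $(T/2+1)$-blind.

On this event, Lemma C.2 and induction on the rounds show that the actual run equals the ideal run.

It remains to bound the error of each output strategy $\hat x^i$. If $\|\hat x^i\|\ge1$, then $\|\hat x^i-a_T\|\ge0.49$. Otherwise, note that every prefix of the last leaf has $\iota(\omega)>T/2$. Blindness gives $|a_T^\top\hat x^i|\le\sigma\sqrt d/2\le0.001$. Hence $\|\hat x^i-a_T\|^2\ge0.247$, and again $\|\hat x^i-a_T\|\ge0.49$. By (11),
$$\|\hat x-x^\star\|\ge\sqrt2\,(0.49-0.015)>1/2 .\qquad∎$$

## Appendix D. Convergent algorithms: Proofs

### Proof of Theorem 4

Define the convex function
$$E(x)=F(x^\star)^\top(x-x^\star)+\tfrac{\alpha\kappa^2}2\|x-x^\star\|^2 .$$
Both of its terms are non-negative on $\mathcal X$. By Lemma 1b),
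$$E(B(x))\le3\alpha\kappa^4\|B(x)-x\|^2. \tag{12}$$
The function $E$ bounds the regularized gap function of Fukushima (1992). Indeed, for $x,y\in\mathcal X$, the Lipschitz property, Young's inequality and (1) give
$$F(x)^\top(x-y)-\tfrac\alpha2\|x-y\|^2\le F(x^\star)^\top(x-y)+\tfrac{L^2}{2\alpha}\|x-x^\star\|^2\le E(x). \tag{13}$$

Let $\mu_k=(1+\lambda/2)^k/(6\kappa^4)$. We claim that for all $k\ge0$ and $x\in\mathcal X$,
$$F(x)^\top(x-M_k(x))\ge\tfrac\alpha2\|x-M_k(x)\|^2+\mu_kE(A_k(x)). \tag{14}$$
For $k=0$ this follows from Lemma 1a) and (12).

Assume (14) for $k$. Put $D=M_k(x)-x$, $D'=M_k(x')-x'$ and $\Delta=D'-D$. Then $x'=x+\lambda D$ and
$$D^+:=M_{k+1}(x)-x=\tfrac{1+\lambda}2D+\tfrac12D'=(1+\tfrac\lambda2)D+\tfrac12\Delta .$$
By Assumption 1,
$$(F(x')-F(x))^\top D'\ge\alpha\lambda\|D\|^2-L\lambda\|D\|\|\Delta\|.$$
Add (14) at $x$ and at $x'$, with weights $(1+\lambda)/2$ and $1/2$. Using the last inequality and the convexity of $E$, we obtain
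$$-F(x)^\top D^+\ge\tfrac\alpha4\big[(1+\lambda)\|D\|^2+\|D'\|^2\big]+\tfrac{\alpha\lambda}2\|D\|^2-\tfrac{L\lambda}2\|D\|\|\Delta\|+\mu_{k+1}E(A_{k+1}(x)).$$
The first three terms on the right, minus $\frac\alpha2\|D^+\|^2$, equal
$$\tfrac\alpha8\big[(2\lambda-\lambda^2)\|D\|^2-2\lambda D^\top\Delta-4\kappa\lambda\|D\|\|\Delta\|+\|\Delta\|^2\big].$$
The two cross terms have total size at most $6\kappa\lambda\|D\|\|\Delta\|\le9\kappa^2\lambda^2\|D\|^2+\|\Delta\|^2$. The bracket is therefore at least $(2\lambda-10\kappa^2\lambda^2)\|D\|^2=0$. This proves (14).

Combining (13) and (14) gives $E(A_k(x))\le E(x)/\mu_k$. Since $\ln(1+\lambda/2)\ge1/(11\kappa^2)$, we have $\mu_{\bar k}\ge4$. Hence, by (12),
$$\tfrac{\alpha\kappa^2}2\|x_j-x^\star\|^2\le E(x_j)\le4^{-j}\cdot3\alpha\kappa^4\|B(\bar x)-\bar x\|^2,$$
which gives the stated bound. ∎

### Proof of Theorem 5

For $0\le k\le N$, freeze agents $k+1,\dots,N$ at their strategies in $x$. The remaining game satisfies Assumption 1 with the same constants. Let $\pi_k(x)$ be its equilibrium, completed with the frozen strategies. Let $D_k(x)$ consist of the first $k$ blocks of $B(x)-x$.

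The first $k$ blocks of $F$ vanish at $\pi_k(x)$. Lemma 1 therefore gives
$$\kappa^{-1}\|D_k(x)\|\le\|x-\pi_k(x)\|\le3\kappa\|D_k(x)\|. \tag{15}$$
Strong monotonicity between $\pi_k(x)$ and $\pi_k(y)$ gives
$$\|\pi_k(x)-\pi_k(y)\|\le\kappa\,\|[x^i-y^i]_{i>k}\|. \tag{16}$$
Taking $x=0$ and $y=x^\star$ shows that $\|\pi_k(0)\|\le2\kappa$.

*Correction step.* Let $r_0=1/(12\kappa\beta\sqrt{Nn})$ and suppose that $\|x-\pi_k(x)\|\le r\le r_0$. Query $x$ and the $kn$ profiles obtained by increasing one free coordinate by $r$. Consider the ball of radius $r$ about $x$ in the free coordinates. By Taylor's theorem, the affine interpolant of the observed values differs from $D_k$ on this ball by at most $\sqrt{Nn}\,\beta r^2$.

Move to a point of the ball that minimizes the norm of the interpolant. Since the ball contains $\pi_k(x)$, the new point has $\|D_k\|\le2\sqrt{Nn}\,\beta r^2$. By (15), it is within $r/2$ of $\pi_k(x)$.

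*Releasing one agent.* Let $r_1=r_0/(3\kappa^2)$. Suppose we have a profile within $r_1/2$ of $\pi_k(0)$ in which the frozen agents play $0$. For $k=0$ this is the profile $0$.

Move agent $k+1$, one edge at a time, through all points of a cubic grid of mesh $r_1/(4\kappa\sqrt n)$ that contains $0$ and covers $[-2\kappa,2\kappa]^n$. By (16), each move increases $\|x-\pi_k(x)\|$ by at most $r_1/2$. One correction restores the bound $r_1/2$. Query each corrected profile.

By (16), the corrected profile at the grid point nearest to block $k+1$ of $\pi_{k+1}(0)$ is within $r_1$ of $\pi_{k+1}(0)$. It therefore has $\|D_{k+1}\|\le\kappa r_1$. By (15), the corrected profile with the smallest $\|D_{k+1}\|$ is within $3\kappa^2r_1=r_0$ of $\pi_{k+1}(0)$. Then $O(\log2\kappa)$ corrections, now with $k+1$ free agents, reduce this distance to $r_1/2$.

The $N$ releases use $(2Nn\kappa\beta)^{O(n)}$ queries in total and end within $r_1/2$ of $\pi_N(0)=x^\star$. A further $\lceil\log_2(1/\epsilon)\rceil$ corrections give accuracy $\epsilon$. ∎
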